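\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{construction}[equation]{Construction}
\newtheorem*{theoremstar}{Theorem}
\newtheorem*{defstar}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Dec}{\operatorname{D\acute{e}c}}
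\newcommand{\Sdef}[1]{\mathbb{S}^{\mathrm{def}}_{#1}}
\newcommand{\Art}[1]{\widehat{\mathrm{SH}}{}^{\mathrm{art}}_{#1}}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of $a$-complete Galois reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angelini-Knoll, Behrens, Belmont and Kong identified the $a$-complete real Artin--Tate motivic category with a category of modules in filtered Borel $C_2$-spectra. Their proof rests on the Galois reconstruction theorem of Burklund, Hahn and Senger. We give a short direct proof, in which the only motivic computations used are two classical ones over $\CC$. We also reprove their comparisons with the $C_2$-effective slice filtration and the modified Adams--Novikov filtration.
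\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
After $2$-completion, a large part of motivic homotopy theory can be rebuilt from topology. Over $\CC$, Gheorghe--Isaksen--Krause--Ricka \cite{GIKR} and Pstr\k{a}gowski \cite{Pst23} recovered the cellular category from the Adams--Novikov filtration. Over $\RR$, Burklund--Hahn--Senger \cite{BHS} recovered the Artin--Tate category from genuine $C_2$-spectra, using the slice filtration and Real bordism $\MU_\RR$. Bachmann--Burklund--Xu \cite{BBX} have since treated fields of small cohomological dimension.

Angelini-Knoll--Behrens--Belmont--Kong \cite{ABBK} found a model for the completion of the real Artin--Tate category at the Euler class $a$. It does not involve $\MU_\RR$, and it makes sense for every finite group. They justify it by comparing their filtration with the one in \cite{BHS} and then invoking the main theorem of that paper. Their proof thus depends on a real analogue of the class $\tau$, on the Heller--Ormsby embedding of $C_2$-spectra in $\SH(\RR)$, and on a comparison of the slices of $\MGL$ and $\MU_\RR$.

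We prove the theorem without any of these, and without quoting a reconstruction theorem over either field. There are two observations.
\begin{itemize}
\item The $a$-complete category is generated by cells induced from $\CC$. If its effective tower is defined using only these cells, then every mapping spectrum that has to be computed is a $\CC$-motivic one.
\item The d\'ecalage of the Amitsur complex of a Borel ring spectrum does not depend on how the group acts on the ring. So we never need to identify the Galois action on $\MU$.
\end{itemize}

\subsection{The main results}
Let $G$ be a finite group and $p$ a prime. For a ring $E$ in Borel $G$-spectra, let $E[G]=F(G_+,E)$ be the coinduced ring; as an object it is $E\otimes G_+$. The \emph{even Postnikov d\'ecalage} of a cosimplicial Borel $G$-spectrum $Y^\bullet$ is the filtered object
\[
\Dec(Y^\bullet)=\Tot \tau_{\geq 2\star}Y^\bullet .
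\]

\begin{defstar}[{\cite[\S2.4]{ABBK}}]
The category of \emph{complete artificial motivic spectra} is
\[
\Art{G,p}=\Mod\big((\Sp^{BG}_{ip})^{\Fil};\Sdef{G,p}\big),
\qquad\text{where}\qquad
\Sdef{G,p}=\Dec\big(\MU_p[G]^{\otimes\bullet+1}\big).
\]
\end{defstar}

The main theorem of \cite{ABBK} is the following.

\begin{theoremstar}[Theorem \ref{thm:main}]
There is a symmetric monoidal equivalence
\[
(\SH(\RR)^{\AT}_{i2})^\wedge_a\simeq \Art{C_2,2}.
\]
\end{theoremstar}

It is accompanied in \cite{ABBK} by two comparisons of filtrations. Our proof of the main theorem needs neither, but the same lemmas give both.

\begin{theoremstar}[Theorem \ref{thm:slice}]
For $X\in\Sp_{C_2,i2}$, the Borel completion of the even slice d\'ecalage of $\MU_{\RR,2}^{\otimes\bullet+1}\otimes X$ is $\Dec(\MU_2[C_2]^{\otimes\bullet+1}\otimes X^h)$.
\end{theoremstar}

\begin{theoremstar}[Theorem \ref{thm:manss}]
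The modified Adams--Novikov filtration and the $\MU_p[G]$-based Adams filtration have the same d\'ecalage, and their spectral sequences are isomorphic starting at $E_2$.
\end{theoremstar}

A reader who prefers to quote \cite{BHS}, as is done in \cite{ABBK}, needs only Section \ref{sec:filtered} and the one-paragraph proof of Theorem \ref{thm:slice}.

\subsection{Relation to earlier work}
The equivalence is given by the Betti realization of an effective tower. Levine \cite{Lev15} identified this realization with a d\'ecalage for the sphere over $\CC$, and the corresponding functor over $\RR$ is the one that gives the equivalence in \cite{BHS}. Recognizing a category of filtered modules on compact generators follows the pattern of \cite[\S6]{GIKR} and \cite[Appendix C]{BHS}. The use we make of Theorem \ref{thm:input} is that of \cite{GIKR}, and Corollary \ref{cor:input} is well known. Comparing two Amitsur complexes through their tensor product is a classical device, used for instance in \cite[\S8]{DI10}. Theorem \ref{thm:manss} is proved by the same strategy as in \cite{ABBK}. The contribution of this paper is the shortcut provided by the two observations above.

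\subsection{Organization of the paper}
Section \ref{sec:filtered} shows that d\'ecalage is independent of the action on the base ring. Section \ref{sec:reconstruction} proves the main theorem. Section \ref{sec:comparisons} treats the two comparisons of filtrations.

\subsection{Conventions and notation}
Category means $\infty$-category, and $\map$ denotes a mapping spectrum. We use the following notation.
\begin{center}
\begin{tabular}{ll}
$\Sp_G$, $\Sp^{BG}$ & genuine and Borel $G$-spectra\\
$X^e$ & the underlying spectrum of $X$\\
$X_p$ or $X^\wedge_p$ & the $p$-completion of $X$\\
$\cD_{ip}$ & modules over the $p$-completed unit $\one_p$ of $\cD$\\
$\cD^{\Fil}$ & $\Fun(\ZZ^{\mathrm{op}},\cD)$, with Day convolution\\
$Z\langle w\rangle$ & the filtered object equal to $Z$ in degrees $\leq w$ and $0$ above
\end{tabular}
\end{center}
Tensor products in $\cD_{ip}$ are taken over $\one_p$. The functor $Z\mapsto Z\langle w\rangle$ is left adjoint to $F\mapsto F_w$, and $(Z\langle w\rangle\otimes F)_n\simeq Z\otimes F_{n-w}$. In $\Sp^{BG}_{ip}$, equivalences, limits, colimits, $p$-completions and Postnikov truncations are all computed on underlying spectra. Since $\MU$ has finite type, $\MU^{\otimes k}\otimes\Sph_p$ is $p$-complete.

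\section{Filtered objects and d\'ecalage}\label{sec:filtered}

\subsection{Tower functors}
We recall the standard source of multiplicative towers; compare \cite[\S2.2]{GIKR}.

\begin{construction}\label{con:tower}
Let $\cD$ be a presentably symmetric monoidal stable category. Let $\cD_{\geq n}$, for $n\in\ZZ$, be a decreasing sequence of coreflective subcategories with coreflections $c_n$, and suppose that
\[
\one\in\cD_{\geq0},\qquad \cD_{\geq m}\otimes\cD_{\geq n}\subseteq\cD_{\geq m+n}.
\]
Call $F\in\cD^{\Fil}$ \emph{diagonal} if $F_n\in\cD_{\geq n}$ for all $n$. The diagonal objects contain the unit and are closed under Day convolution. Their coreflection $F\mapsto(c_nF_n)_n$ is therefore lax symmetric monoidal. Applying it to constant filtered objects gives a lax symmetric monoidal functor
\[
c_\star\colon\cD\to\cD^{\Fil}
\]
with a natural map from $c_\star Y$ to the constant object $Y$. By adjunction, a map of commutative algebras from a diagonal object to a constant object $Y$ factors uniquely through $c_\star Y$.
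\end{construction}

The even Postnikov tower $\tau_{\geq2\star}$ and the even slice tower $P_{\geq2\star}$ arise in this way. In particular $\Dec$ is lax symmetric monoidal, which makes $\Sdef{G,p}$ a commutative algebra.

\subsection{D\'ecalage}
We write $\pi^s$ for the cohomology of a cosimplicial abelian group.

\begin{lemma}\label{lem:E2}
If a map $Y^\bullet\to Z^\bullet$ of cosimplicial objects of $\Sp^{BG}_{ip}$ induces isomorphisms on the groups $\pi^s\pi_t$ of underlying spectra, then $\Dec(Y^\bullet)\to\Dec(Z^\bullet)$ is an equivalence.
\end{lemma}

\begin{proof}
We may work with underlying spectra. We have $\Dec(Y^\bullet)_n=\lim_m\Tot\tau_{[2n,m]}Y^\bullet$. Each term of this limit is a finite extension of the spectra $\Tot\tau_{[t,t]}Y^\bullet$, whose homotopy groups are the $\pi^s\pi_tY^\bullet$.
\end{proof}

\begin{proposition}[Change of base]\label{prop:base}
Let $R$ and $R'$ be commutative algebras in $\Sp^{BG}_{ip}$. Suppose there are maps of homotopy rings $R^e\to R'^e$ and $R'^e\to R^e$ in $\Sp_{ip}$; these need not be equivariant. Then there is an equivalence
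\[
\Dec(R^{\otimes\bullet+1}\otimes X)\simeq\Dec(R'^{\otimes\bullet+1}\otimes X)
\]
of lax symmetric monoidal functors of $X\in\Sp^{BG}_{ip}$.
\end{proposition}

\begin{proof}
The unit maps of $R'$ and $R$ give lax symmetric monoidal transformations
\[
\Dec(R^{\otimes\bullet+1}\otimes X)\longrightarrow
\lim_{([i],[j])\in\Delta\times\Delta}\tau_{\geq2\star}(R^{\otimes i+1}\otimes R'^{\otimes j+1}\otimes X)
\longleftarrow\Dec(R'^{\otimes\bullet+1}\otimes X).
\]
Fix $j$ and put $B=R'^{\otimes j+1}\otimes X$. Then $B^e$ is a homotopy module over $R^e$, so the augmented cosimplicial group $\pi_tB^e\to\pi_t(R^{\otimes\bullet+1}\otimes B)^e$ has an extra codegeneracy. By Lemma \ref{lem:E2}, applied with constant source, $\tau_{\geq2\star}B\to\Dec(R^{\otimes\bullet+1}\otimes B)$ is an equivalence. Taking the limit over $j$ shows that the right-hand map is an equivalence. The left-hand map is one by symmetry.
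\end{proof}

\begin{corollary}\label{cor:base}
If $R$ is a commutative algebra in $\Sp^{BG}_{ip}$ with underlying homotopy ring $\MU_p$, then
\[
\Dec(R^{\otimes\bullet+1}\otimes X)\simeq\Dec(\MU_p[G]^{\otimes\bullet+1}\otimes X)
\]
as lax symmetric monoidal functors of $X$. In particular, $\Dec(R^{\otimes\bullet+1})\simeq\Sdef{G,p}$ as commutative algebras.
\end{corollary}

\begin{proof}
Use the diagonal $\MU_p\to\prod_G\MU_p$ and a projection $\prod_G\MU_p\to\MU_p$.
\end{proof}

\section{Galois reconstruction}\label{sec:reconstruction}

\subsection{Input from the complex numbers}
Complex Betti realization $\Be\colon\SH(\CC)\to\Sp$ is a symmetric monoidal left adjoint. It sends $S^{s,w}$ to $S^s$ and the ring $\MGL$ to the ring $\MU$. We quote the following two computations.

\begin{theorem}\label{thm:input}
The following hold in $\SH(\CC)$.
\begin{enumerate}
\item There is a ring isomorphism $\pi_{*,*}\MGL^\wedge_2\cong(\pi_*\MU_2)[\tau]$, with $\pi_{2m}\MU_2$ in bidegree $(2m,m)$ and $\tau$ in bidegree $(0,-1)$. Betti realization is the identity on $\pi_*\MU_2$ and sends $\tau$ to $1$.
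\item The map $\one\to\Tot\MGL^{\otimes\bullet+1}$ is an isomorphism on $\pi_{*,*}$ after $2$-completion.
\end{enumerate}
\end{theorem}

Part (1) is due to Hu--Kriz--Ormsby \cite{HKOa}. It also follows from the slices of $\MGL$ \cite{Hoy15}, since $\pi_{*,*}H\ZZ^\wedge_2=\ZZ_2[\tau]$. Part (2) is the convergence of the motivic Adams--Novikov spectral sequence. The totalization is the $\eta$-completion of $\one$ by Mantovani \cite{Man18} (see \cite[Theorem 2.3(1)]{BO22}), and $\one^\wedge_2\to\one^\wedge_{2,\eta}$ is an isomorphism on $\pi_{*,*}$ by \cite[Theorem 1]{HKOb}.

For $X\in\SH(\CC)$ and $n\in\ZZ$, realization gives a natural map
\[
b_n(X)\colon\map(S^{0,n},X)^\wedge_2\longrightarrow(\Be X)^\wedge_2 .
\]

\begin{corollary}\label{cor:input}
For $k\geq1$ and all $n$, the map $b_n(\MGL^{\otimes k})$ is a $2n$-connective cover. For $w\geq n$, the map $b_n(S^{0,w})$ is an equivalence.
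\end{corollary}

\begin{proof}
For $k=1$ the first claim restates Theorem \ref{thm:input}(1), and it follows that $b_n(\Sigma^{2m,m}\MGL)$ is a $2n$-connective cover for every $m$. By the Thom isomorphism, $\MGL^{\otimes k}$ is a sum of such shifts with $m\geq0$, each occurring finitely often. The sum of the completed summands is thus already $2$-complete, in both source and target. This proves the first claim.

For the second we may twist and assume $w=0$, so that $n\leq0$. By Theorem \ref{thm:input}(2) and the equivalence $\Sph\simeq\Tot\MU^{\otimes\bullet+1}$, the map $b_n(\one)$ is the totalization of the maps $b_n(\MGL^{\otimes\bullet+1})$. These are $2n$-connective covers of connective spectra, hence equivalences.
\end{proof}

\subsection{The $a$-complete category}
For the rest of this section, put
\[
\cC=(\SH(\RR)^{\AT}_{i2})^\wedge_a,\qquad \cB=\Sp^{BC_2}_{i2}.
\]
Let $A=\Sigma^\infty_+\Spec\CC\in\SH(\RR)$ and $A(w)=A\otimes S^{0,w}$. Since $\CC/\RR$ is a quadratic Galois extension, $A$ is self-dual and
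\[
A\otimes A\simeq A\oplus A,\qquad A_\CC\simeq\one\oplus\one,\qquad
\map(A(w),X)\simeq\map(S^{0,w},X_\CC),
\]
where $X_\CC$ denotes base change.

By definition, $\SH(\RR)^{\AT}$ is the localizing subcategory generated by the compact objects $S^{0,w}$ and $A(w)$. The cofiber of $a$ is $A$. So $\cC$ is the symmetric monoidal localization of $\SH(\RR)^{\AT}_{i2}$ that kills the objects $Z$ with $A\otimes Z=0$. Mapping the generators into $A\otimes Z$ and using self-duality, we see that $A\otimes Z=0$ if and only if $\map(A(w),Z)=0$ for all $w$. Hence the localization does not change $\map(A(w),-)$, and \emph{the objects $A(w)$ are compact generators of $\cC$}. Here and below, an object of $\SH(\RR)^{\AT}$ keeps its name when we tensor it with $\one_2$ and pass to $\cC$.

Taking complex points with their conjugation action gives a symmetric monoidal left adjoint $\SH(\RR)\to\Sp^{BC_2}$. It sends $A$ to $C_{2+}$, and on underlying spectra it is $X\mapsto\Be(X_\CC)$. The realization of $\one_2$ has $2$-completion $\Sph_2$, so extension of scalars gives a functor $\SH(\RR)^{\AT}_{i2}\to\cB$. Because $C_{2+}\otimes-$ is conservative on $\cB$, this descends to a symmetric monoidal left adjoint
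\[
\Be\colon\cC\to\cB .
\]
The object $\Be A(n)$ is induced from the underlying spectrum $\Sph_2$ of $\Be S^{0,n}$. We therefore have natural maps
\[
\beta_n(X)\colon\map_\cC(A(n),X)\longrightarrow\map_\cB(\Be A(n),\Be X)\simeq(\Be X)^e .
\]
For $X\in\SH(\RR)^{\AT}$, the map $X\to X\otimes\one_2$ is an equivalence mod $2$, and so
\begin{equation}\label{eq:beta}
\beta_n(X)^\wedge_2\simeq b_n(X_\CC),
\end{equation}
naturally in $X$. If $X$ is dualizable, then the source $\map(A(n)\otimes X^\vee,\one_2)$ and the target of $\beta_n(X)$ are already $2$-complete.

\subsection{The effective tower}
Let $\cC_{\geq n}\subseteq\cC$ be the localizing subcategory generated by the $A(w)$ with $w\geq n$, and let $f_n$ be its coreflection. As the generators are compact, $f_n$ preserves colimits. Clearly $\cC_{\geq m}\otimes\cC_{\geq n}\subseteq\cC_{\geq m+n}$.

Moreover $\one\in\cC_{\geq0}$. Indeed, the \v{C}ech nerve of $\Spec\CC\to\Spec\RR$ splits after base change to $\CC$. So $|A^{\otimes\bullet+1}|\to\one$ is an equivalence in $\cC$, and each $A^{\otimes k}$ is a sum of copies of $A$.

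Construction \ref{con:tower} now gives a colimit-preserving, lax symmetric monoidal functor
\[
\Phi\colon\cC\to\cB^{\Fil},\qquad \Phi(X)_n=\Be(f_nX),
\]
with a lax symmetric monoidal map from $\Phi(X)$ to the constant object $\Be X$.

\begin{lemma}\label{lem:key}
For all $X\in\cC$ and $n\in\ZZ$, the composite
\[
\map_\cC(A(n),X)\simeq\map_\cC(A(n),f_nX)\xrightarrow{\ \beta_n\ }\Phi(X)_n^e
\]
is an equivalence. It identifies $\beta_n(X)$ with the map $\Phi(X)^e_n\to(\Be X)^e$.
\end{lemma}

\begin{proof}
We must show that $\beta_n(Z)$ is an equivalence for $Z\in\cC_{\geq n}$. Its source and target preserve colimits in $Z$, so we may take $Z=A(w)$ with $w\geq n$. By \eqref{eq:beta}, $\beta_n(A(w))$ is a sum of two copies of $b_n(S^{0,w})$, and Corollary \ref{cor:input} applies. The last assertion is the naturality of $\beta_n$.
\end{proof}

\begin{proposition}\label{prop:modules}
The functor $\Phi\colon\cC\to\Mod(\cB^{\Fil};\Phi(\one))$ is a symmetric monoidal equivalence.
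\end{proposition}

\begin{proof}
Let $D=A(w)$ and $Y\in\cC$. Since $D\in\cC_{\geq w}$ and $D^\vee\in\cC_{\geq-w}$, the object $D\otimes f_{n-w}Y$ lies in $\cC_{\geq n}$, and for $Z\in\cC_{\geq n}$ we have
\[
\map(Z,D\otimes f_{n-w}Y)\simeq\map(Z\otimes D^\vee,f_{n-w}Y)\simeq\map(Z\otimes D^\vee,Y)\simeq\map(Z,D\otimes Y).
\]
Thus $D\otimes f_{n-w}Y\to f_n(D\otimes Y)$ is an equivalence. Its realization is the degree $n$ part of the composite
\[
(\Be D)\langle w\rangle\otimes\Phi(Y)\longrightarrow\Phi(D)\otimes\Phi(Y)\longrightarrow\Phi(D\otimes Y),
\]
whose first map comes from $\Be D=\Phi(D)_w$. So this composite is an equivalence.

For $Y=\one$, this says that $\Phi(D)$ is the free $\Phi(\one)$-module on $(\Be D)\langle w\rangle$. For general $Y$, it then says that $\Phi(D)\otimes_{\Phi(\one)}\Phi(Y)\to\Phi(D\otimes Y)$ is an equivalence. The objects $D$ generate $\cC$ and $\Phi$ preserves colimits, so $\Phi$ is symmetric monoidal.

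By freeness, the map
\[
\map_\cC(D,Y)\longrightarrow\map_{\Phi(\one)}(\Phi(D),\Phi(Y))\simeq\map_\cB(\Be D,\Phi(Y)_w)\simeq\Phi(Y)^e_w
\]
is the equivalence of Lemma \ref{lem:key}. Passing to colimits in $D$ shows that $\Phi$ is fully faithful. Its essential image is therefore a localizing subcategory. It contains the modules $\Phi(A(w))$, which corepresent the jointly conservative functors $F\mapsto F^e_w$ and hence generate. So $\Phi$ is essentially surjective.
\end{proof}

\subsection{The unit}
It remains to identify $\Phi(\one)$.

\begin{theorem}[$a$-complete Galois reconstruction]\label{thm:main}
There is an equivalence of commutative algebras $\Phi(\one)\simeq\Sdef{C_2,2}$. Consequently, $\Phi$ is a symmetric monoidal equivalence
\[
(\SH(\RR)^{\AT}_{i2})^\wedge_a\xrightarrow{\ \simeq\ }\Art{C_2,2}.
\]
\end{theorem}

\begin{proof}
Real motivic $\MGL$ is a cellular commutative algebra \cite[Theorem 6.4]{DI05}, so it defines a commutative algebra in $\cC$. Its realization $R\in\cB$ has underlying ring $\MU_2$. The object $\Phi(\one)$ is $2$-complete by Lemma \ref{lem:key}, and so are the tensor powers of $R$. We thus have maps of cosimplicial commutative algebras in $\cB^{\Fil}$
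\[
\Phi(\one)\longrightarrow\Phi(\MGL^{\otimes\bullet+1})^\wedge_2\longrightarrow R^{\otimes\bullet+1},
\]
where the first term is cosimplicially constant and the last has the constant filtration. By Lemma \ref{lem:key} and \eqref{eq:beta}, their underlying maps in filtration degree $n$ are
\[
\map(S^{0,n},\one_\CC)^\wedge_2\longrightarrow\map(S^{0,n},\MGL_\CC^{\otimes\bullet+1})^\wedge_2\xrightarrow{\ b_n\ }(\MU^{\otimes\bullet+1})^\wedge_2 .
\]
The first becomes an equivalence on totalization, by Theorem \ref{thm:input}(2). The second is termwise a $2n$-connective cover, by Corollary \ref{cor:input}. Construction \ref{con:tower} therefore identifies $\Phi(\MGL^{\otimes\bullet+1})^\wedge_2$ with $\tau_{\geq2\star}R^{\otimes\bullet+1}$ as a cosimplicial commutative algebra. Hence
\[
\Phi(\one)\simeq\Dec(R^{\otimes\bullet+1})\simeq\Sdef{C_2,2},
\]
the second equivalence being Corollary \ref{cor:base}. Now apply Proposition \ref{prop:modules}.
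\end{proof}

The equivalence respects realization. The map $\colim_nf_{-n}X\to X$ is an equivalence, as one checks on the compact generators, so $\Be X$ is the colimit of the filtered object $\Phi(X)$.

\section{Comparing the filtrations}\label{sec:comparisons}

\subsection{The $C_2$-effective slice filtration}
Identifying $a$-complete $C_2$-spectra with Borel spectra, we regard Borel completion as the forgetful functor $(-)^h\colon\Sp_{C_2,i2}\to\Sp^{BC_2}_{i2}$. It is symmetric monoidal and preserves limits. Let $P_{\geq n}$ denote the covers in the regular slice filtration.

\begin{theorem}\label{thm:slice}
For $X\in\Sp_{C_2,i2}$ there is a natural, lax symmetric monoidal equivalence
\[
\big(\Tot P_{\geq2\star}(\MU_{\RR,2}^{\otimes\bullet+1}\otimes X)\big)^h\simeq\Dec\big(\MU_2[C_2]^{\otimes\bullet+1}\otimes X^h\big).
\]
\end{theorem}

\begin{proof}
Slice cells of dimension at least $n$ have $n$-connective underlying spectra, and they include $C_{2+}\otimes S^k$ for all $k\geq n$. So $(P_{\geq n}Y)^e$ is $n$-connective and has the same homotopy as $Y^e$ in degrees at least $n$. By Construction \ref{con:tower}, $(P_{\geq2\star}Y)^h\simeq\tau_{\geq2\star}Y^h$ as lax symmetric monoidal functors of $Y$. The left side of the theorem is therefore $\Dec(R^{\otimes\bullet+1}\otimes X^h)$ for $R=\MU_{\RR,2}^h$. Apply Corollary \ref{cor:base}.
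\end{proof}

The right side may equally be formed in genuine $C_2$-spectra, since its terms and their Postnikov covers are coinduced.

\subsection{The modified Adams--Novikov filtration}
We work in $\Sp^{BG}_{ip}$, and write $\Sph$ for its unit. The statement about spectral sequences below holds in $\Sp^{BG}$ as well, with the same proof.

For a ring $R$ with $\overline R=\operatorname{fib}(\Sph\to R)$, the Adams filtration is $\Gamma_R(X)_s=\overline R^{\otimes s}\otimes X$. The homotopy fixed point filtration is $\Gamma^h(X)_s=F(\widetilde EG^{(s-1)},X)$, where $\widetilde EG^{(k)}$ is the cofiber of $EG^{(k)}_+\to S^0$ and $EG^{(k)}$ is the $k$-skeleton of the bar construction. Both filtrations are constant at $X$ for $s\leq0$. The \emph{modified $E$-based Adams filtration} of \cite[\S3.2]{ABBK} is
\[
\Gamma^h_E(X)=\Gamma_E(\Sph)\otimes\Gamma^h(X),
\]
and the modified Adams--Novikov filtration is the case $E=\MU_p$.

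Let $F$ be a filtered object that is constant at $X$ in degrees $\leq0$. By the stable Dold--Kan correspondence \cite[Theorem 1.2.4.1]{HA}, the tower $\{X/F_{s+1}\}_{s\geq0}$ is the $\Tot$ tower of an essentially unique cosimplicial object. By $\Dec F$ we mean the d\'ecalage of that object. For $F=\Gamma_R(X)$ it is the Amitsur complex $R^{\otimes\bullet+1}\otimes X$ \cite[Proposition 2.14]{MNN17}.

Such an $F$ is an \emph{$R$-Adams resolution} of $X$ if, for all $s\geq0$, the object $\Gr^sF$ is a retract of some $R\otimes Z$ and the map $R\otimes F_{s+1}\to R\otimes F_s$ is null. The filtration $\Gamma_R(X)$ is an example. We use the standard comparison theorem \cite[\S1]{Mil81}: the identity of $X$ lifts to a map between any two $R$-Adams resolutions, and the lift is an isomorphism on $E_2$-terms for every homological functor.

\begin{theorem}\label{thm:manss}
For any ring $E$, there is a map $\Gamma_{E[G]}(X)\to\Gamma^h_E(X)$ which induces an equivalence on d\'ecalage and an isomorphism of $RO(G)$-graded spectral sequences of Mackey functors starting at $E_2$.
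\end{theorem}

\begin{proof}
By the comparison theorem and Lemma \ref{lem:E2}, it suffices to show that $\Gamma^h_E(X)$ is an $E[G]$-Adams resolution. Put $I=\Gamma_E(\Sph)$ and $J=\Gamma^h(X)$, and note that $E[G]\simeq E\otimes\Sph[G]$.

The cells of $EG$ are free, so $\Gr^jJ$ is a finite sum of shifts of $\Sph[G]\otimes X$. Hence
\[
\Gr^s(I\otimes J)=\bigoplus_{i+j=s}E\otimes\overline E^{\otimes i}\otimes\Gr^jJ
\]
has the form $E[G]\otimes Z$.

The transition maps of $E\otimes I$ in nonnegative degrees are null. A filtered object is determined up to equivalence by its terms and the homotopy classes of its consecutive maps. So $E\otimes I$ is the sum of $E\langle0\rangle$ and, for $i\geq1$, the object $Z_i=E\otimes I_i$ concentrated in degree $i$. The latter is the cofiber of $Z_i\langle i-1\rangle\to Z_i\langle i\rangle$. It follows that
\[
E\otimes(I\otimes J)_s\simeq(E\otimes J_s)\oplus\bigoplus_{i\geq1}Z_i\otimes\Gr^{s-i}J,
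\]
where the transition maps are those of $E\otimes J$ on the first summand and null on the others. Finally, for $s\geq0$ the map $\widetilde EG^{(s-1)}\to\widetilde EG^{(s)}$ includes one skeleton of a contractible complex in the next. So $J_{s+1}\to J_s$ is nonequivariantly null, and becomes null after tensoring with $\Sph[G]$. This proves that $E[G]\otimes(I\otimes J)_{s+1}\to E[G]\otimes(I\otimes J)_s$ is null.
\end{proof}

In particular $\Dec\Gamma^h_{\MU_p}(\Sph_p)\simeq\Sdef{G,p}$. Giving the left side the algebra structure carried by this equivalence, we obtain the remaining form of the reconstruction theorem stated in \cite[\S3.4]{ABBK}.

\begin{corollary}
There are equivalences
\[
\Art{C_2,2}\simeq\Mod\big((\Sp^{BC_2}_{i2})^{\Fil};\Dec\Gamma^h_{\MU_2}(\Sph_2)\big)\simeq(\SH(\RR)^{\AT}_{i2})^\wedge_a .
\]
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:manss}.
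\end{proof}

\begin{thebibliography}{MNN17}

\bibitem[ABBK]{ABBK} G.~Angelini-Knoll, M.~Behrens, E.~Belmont, and H.~J. Kong, \emph{A deformation of Borel equivariant homotopy}, arXiv:2308.01873.

\bibitem[BBX]{BBX} T.~Bachmann, R.~Burklund, and Z.~Xu, \emph{Motivic stable stems and Galois approximations of cellular motivic categories}, arXiv:2503.12060.

\bibitem[B\O22]{BO22} T.~Bachmann and P.~A. {\O}stv{\ae}r, \emph{Topological models for stable motivic invariants of regular number rings}, Forum Math. Sigma 10 (2022). Numbering as in arXiv:2102.01618.

\bibitem[BHS]{BHS} R.~Burklund, J.~Hahn, and A.~Senger, \emph{Galois reconstruction of Artin--Tate $\RR$-motivic spectra}, arXiv:2010.10325.

\bibitem[DI05]{DI05} D.~Dugger and D.~C. Isaksen, \emph{Motivic cell structures}, Algebr. Geom. Topol. 5 (2005), 615--652.

\bibitem[DI10]{DI10} D.~Dugger and D.~C. Isaksen, \emph{The motivic Adams spectral sequence}, Geom. Topol. 14 (2010), 967--1014.

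\bibitem[GIKR]{GIKR} B.~Gheorghe, D.~C. Isaksen, A.~Krause, and N.~Ricka, \emph{$\CC$-motivic modular forms}, J. Eur. Math. Soc. 24 (2022), 3597--3628.

\bibitem[Hoy15]{Hoy15} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015), 173--226.

\bibitem[HKOa]{HKOa} P.~Hu, I.~Kriz, and K.~Ormsby, \emph{Remarks on motivic homotopy theory over algebraically closed fields}, J. K-Theory 7 (2011), 55--89.

\bibitem[HKOb]{HKOb} P.~Hu, I.~Kriz, and K.~Ormsby, \emph{Convergence of the motivic Adams spectral sequence}, J. K-Theory 7 (2011), 573--596.

\bibitem[Lev15]{Lev15} M.~Levine, \emph{The Adams--Novikov spectral sequence and Voevodsky's slice tower}, Geom. Topol. 19 (2015), 2691--2740.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Man18]{Man18} L.~Mantovani, \emph{Localizations and completions in motivic homotopy theory}, arXiv:1810.04134.

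\bibitem[MNN17]{MNN17} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017), 994--1084.

\bibitem[Mil81]{Mil81} H.~R. Miller, \emph{On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space}, J. Pure Appl. Algebra 20 (1981), 287--312.

\bibitem[Pst23]{Pst23} P.~Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023), 553--681.

\end{thebibliography}

\end{document}
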